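\documentclass[letterpaper]{article}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\MMS}{\mathsf{MMS}}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}

\title{\bf Bundle-Level Upgrades Beat Round Robin for Chores of Nondecreasing Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Teh proved that $2-1/n$ is the optimal maximin share (MMS) factor for allocating chores online to $n$ agents under item-level upgrades, even if every agent's costs increase over time. They left open whether bundle-level upgrades, which constrain only each agent's total cost, allow a better factor for $n\ge4$. We show that for large $n$ they do on all instances with nondecreasing costs. Our deterministic algorithm uses no predictions and is $(2-1/n)$-MMS on every instance. As long as each agent's costs are nondecreasing, it is $(2-\delta)$-MMS, where $\delta>0$ is a very small constant independent of $n$. This separates the two upgrade rules on the class of instances behind the known lower bounds. Whether $2-1/n$ can be beaten for arbitrary arrival orders remains open.
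\end{abstract}

\section{Introduction}
Consider a support team during an outage. Tickets arrive one at a time, each needs an owner at once, and they become harder as the outage spreads. How much harder depends on the engineer: one may find the tenth ticket much like the first, while another finds it worse than the previous nine together. A dispatcher may reshuffle the open tickets, provided that this adds to nobody's workload beyond the one extra ticket that someone must take.

\citet{HTchores} formalized such restrictions as \emph{upgrade recourse}. Their item-level rule lets an agent's chore be replaced only by a single chore that costs her no more. Their bundle-level rule compares total costs, so it also permits trading several chores for one. Fairness is measured against the maximin share \citep{Budish,ARSW}. Their main result is that the optimal deterministic factor under the item-level rule is $2-1/n$. A variant of round robin attains it, and the lower bound holds even when all costs increase with arrival order \citep[Theorems~3.2 and~4.1]{HTchores}.

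For the bundle-level rule and $n\ge4$, they place the optimal factor between $\sqrt3$ and $2-1/n$. They also show that $2-1/n$ is still optimal for $n\le3$, for algorithms that use only rankings, and for algorithms that maintain envy-freeness up to one chore (EF1) \citep[Theorems~B.1--B.3]{HTchores}. All of these lower bounds use nondecreasing costs. We therefore ask: \emph{On such instances, can trades between agents beat round robin?}

\subsection{Our Results}
Call an instance \emph{nondecreasing} if, for every agent, each chore costs at least as much as the preceding one. The agents' costs may differ, and may grow at arbitrary and unrelated rates.

\begin{theorem}\label{thm:main}
There is an absolute constant $\delta>0$ such that, for every $n\ge2$, a deterministic polynomial-time algorithm with bundle-level upgrade recourse and no predictions has the following guarantees.
\begin{enumerate}
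\item[(i)] At every prefix of every instance, its allocation is $(2-1/n)$-MMS.
\item[(ii)] At every nondecreasing prefix, its allocation is $(2-\delta)$-MMS.
\end{enumerate}
\end{theorem}

Table~\ref{tab:results} compares this with the earlier bounds. For $n>1/\delta$, the lower bound of Huang and Teh for increasing costs becomes false if item-level upgrades are replaced by bundle-level upgrades. Any bundle-level lower bound approaching $2$ must therefore use costs that sometimes fall.

The result has two limitations. First, we do not improve the worst-case factor over arbitrary arrival orders. Second, the improvement is qualitative: our proof gives $\delta=10^{-91}$, and we have chosen constants to keep it short. By the results quoted above, an algorithm that beats $2-1/n$ must use numerical costs and cannot always be EF1.

\begin{table}[ht]
\centering
\caption{Optimal deterministic MMS factors without predictions, for $n>1/\delta$. The bold bound is new. The others are due to \citet{HTchores}.}
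\label{tab:results}
\begin{tabular}{@{}llcc@{}}
\toprule
Upgrades & Instances & Previously & Now\\
\midrule
Item-level & Nondecreasing or arbitrary & $2-1/n$ & $2-1/n$\\
Bundle-level & Nondecreasing & $[\sqrt3,\,2-1/n]$ & $[\sqrt3,\,\boldsymbol{2-\delta}]$\\
Bundle-level & Arbitrary & $[\sqrt3,\,2-1/n]$ & $[\sqrt3,\,2-1/n]$\\
\bottomrule
\end{tabular}
\end{table}

Round robin approaches the factor $2$ when all loads are equal and a chore as costly as a whole bundle arrives. Section~\ref{sec:schedule} avoids equal loads by serving about half of the agents slightly early and the rest slightly late. An agent who cannot afford to go early changes roles with a late agent. This works except in one configuration, where the first agent needs a little more time than the second can give. Section~\ref{sec:exchange} shows that these two agents then have an exchange that lowers both loads by a constant fraction. Section~\ref{sec:main} completes the proof.

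\subsection{Related Work}
Without recourse, no deterministic algorithm has a factor below $n$ on general instances \citep{STWZ,SS}. Upgrade recourse originates in the work of \citet{HTgoods} on goods, where several-for-one exchanges turn a vanishing MMS guarantee into a constant one. They also observe that eliminating an envy cycle is an upgrade. For part~(i) of Theorem~\ref{thm:main}, we combine that observation with the top-trading cycles of \citet{BSV}. Only part~(ii) needs new ideas.

With identical costs, MMS is the optimal makespan on identical machines. The ratio $2-1/n$ of \citet{Graham} was improved for $n\ge4$ by \citet{GW}. \citet{BFKV} were the first to bound it away from $2$, and \citet{FW} later reached $1.9201$ for large $n$. We borrow from Bartal et al.\ the idea of keeping a constant fraction of the loads low. Nondecreasing sequences are the classical hard inputs for this problem: the first explicit lower bounds using other orders are recent \citep{Janke}. These scheduling guarantees do not extend to heterogeneous costs without trades, since irrevocable assignments obey the item-level rule. Finally, charging a chore to the block of costlier chores next to it is standard in ordinal allocation \citep{ALW}.

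\section{Model and Upgrade Recourse}
Chores $d_1,d_2,\dots$ arrive in order, and $D^{(t)}$ is the set of the first $t$. Each agent $i\in[n]$ has a nonnegative additive cost function $c_i$. When $d_t$ arrives, the algorithm learns its costs and outputs a partition $(A_1^{(t)},\dots,A_n^{(t)})$ of $D^{(t)}$. It has no information about later arrivals. The \emph{load} $\ell_i$ of agent $i$ is her cost for her current bundle.

\subsection{Fairness}
The maximin share $\MMS_i(S)$ is the minimum of $\max_q c_i(P_q)$ over partitions $(P_1,\dots,P_n)$ of $S$. An allocation of $S$ is \emph{$\beta$-MMS} if $\ell_i\le\beta\,\MMS_i(S)$ for all $i$. Adding chores never lowers the share. Moreover,
\begin{equation}\label{eq:mms}
\MMS_i(S)\ge \frac{c_i(S)}n,\qquad
\MMS_i(S)\ge(q+1)z\ \text{ if $qn+1$ chores of $S$ each cost $i$ at least $z$},
\end{equation}
for every integer $q\ge0$, by averaging and the pigeonhole principle.

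\subsection{Upgrade Recourse}
\begin{definition}[\citealp{HTchores}]
An algorithm has \emph{bundle-level upgrade recourse} if for each $t$ there are an agent $r$ and a chore $h\in A_r^{(t)}$ with
\[
c_r(A_r^{(t)}\setminus\{h\})\le c_r(A_r^{(t-1)})
\quad\text{and}\quad
c_i(A_i^{(t)})\le c_i(A_i^{(t-1)})\ \text{ for all } i\ne r.
\]
\end{definition}
Each of our updates first redistributes old chores without raising any load, and then gives $d_t$ to one agent. This satisfies the definition with $h=d_t$.

\section{Serving Agents Early and Late}\label{sec:schedule}
In this section and the next, a \emph{team} of $k$ agents receives a nondecreasing sequence of chores, one per step. We assume that $k$ is odd and $k\ge10^{90}$. We identify a chore with its step $t$ and write $p_i(t)$ for its cost to agent $i$. Steps $t\le0$ carry dummy chores of cost zero. Define
\[
a_i(t)=\frac1k\sum_{s<t}p_i(s),\qquad
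\mu_i(t)=\max\{a_i(t),\ p_i(t),\ 2p_i(t-k),\ 3p_i(t-2k)\}.
\]
In Section~\ref{sec:main}, $\mu_i(t)$ will be a lower bound on MMS. We omit the agent's index when it is clear. Since costs are nondecreasing,
\begin{equation}\label{eq:growth}
a(t)\ge a(s)+\frac{t-s}{k}\,p(s)\qquad\text{for } s\le t.
\end{equation}
Set $\gamma=10^{-39}$, and choose odd integers $e$ and $u$ such that
\[
\eta:=e/k\in[10^{-45},\,2\cdot10^{-45}],\qquad \nu:=u/k\in[10\eta^2,\,12\eta^2].
\]
These exist because $\eta^2k\ge1$.

\begin{theorem}\label{thm:team}
There is an algorithm with bundle-level upgrade recourse under which the recipient of each chore $t$ has load at most $(2-\eta^2)\mu(t)$ after step $t$, and no other load increases in that step.
\end{theorem}

\subsection{The Algorithm}
An agent is \emph{served} at step $s$ if she is given chore $s$ on its arrival. An agent served at an odd step $s$ gets an \emph{offer} at the odd step $s+k-e$. An agent served at an even step $s$ is issued a \emph{ticket} for the odd step $s+k$.

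All decisions are made at odd steps. At an odd step $t$, three agents are involved:
\[
i\ \text{ has the offer at } t,\qquad r\ \text{ holds ticket } t,\qquad j\ \text{ holds ticket } t+e+u.
\]
The algorithm applies the first rule of Table~\ref{tab:rules} whose condition holds. The rule serves one agent now and books another, who will be served at the even step $t+e$. Under Rules~3 and~4, agent $i$ \emph{inherits} the ticket of $j$. Under the other rules, $j$ keeps it.

\begin{table}[ht]
\caption{The rules at an odd step $t$. Loads are taken at the start of the step.}
\label{tab:rules}
\begin{tabularx}{\textwidth}{@{}cYcc@{}}
\toprule
Rule & Condition & Step $t$ & Step $t+e$\\
\midrule
1 & $p_i(t)\le(1-3\eta)\ell_i$ and $p_i(t+e-k)\le0.7\ell_i$. & $i$ & $r$\\[3pt]
2 & $p_i(t+e-k)>0.7\ell_i$ or $a_i(t)+\eta p_i(t)\ge(1+100\eta^2)\ell_i$. & $r$ & $i$\\[3pt]
3 & $a_j(t)\ge(1+3\eta^2)\ell_j$. & $j$ & $r$\\[3pt]
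4 & $p_j(t+e+u-k)\ge\ell_j/4$, and in addition\newline
$p_j(t+e-k)\ge0.7\ell_j$ or $a_j(t)+\eta p_j(t)\ge(1+3\eta^2)\ell_j$. & $r$ & $j$\\[3pt]
5 & Otherwise. Agents $i$ and $j$ first exchange old chores so that each one's load drops by at least a $\gamma$ fraction (Lemma~\ref{lem:exchange}). & $r$ & $i$\\
\bottomrule
\end{tabularx}
\end{table}

To initialize, we assign the odd dummy steps cyclically to $(k-e)/2$ agents and the even dummy steps cyclically to the other $(k+e)/2$ agents. This amounts to applying Rule~1 at all odd steps $t\le0$.

Between steps, every agent has exactly one pending offer, ticket, or booking. Hence $i$, $r$, and $j$ are distinct. Ticket $t+e+u$ can change hands only at step $t$, so $j$ is its original holder. Thus $i$ was last served at step $t+e-k$, and $j$ at step $t+e+u-k$. Neither load has changed since that service, because an agent exchanges chores only in the role of $i$ or $j$.

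Under Rule~1 we say that $i$ \emph{accepts} her offer, and otherwise that she \emph{declines} it. There are three kinds of service at even steps. We list each with its \emph{gap}, the number of steps since the agent's previous service.
\begin{itemize}
\item A \emph{long} service is that of an original ticket holder booked under Rule~1 or~3. Its gap is $k+e$.
\item A \emph{deferred} service is that of an agent who declined an offer since her previous service. Its gap is $k$ or $k+e+u$.
\item An \emph{advanced} service is that of $j$ under Rule~4. Its gap is $k-u$.
\end{itemize}
At odd steps the possible gaps are $k-e$, $k$, $k+u$, and $k-e-u$. In particular,
\begin{equation}\label{eq:gaps}
\text{all gaps lie in } [k-e-u,\ k+e+u],\text{ and gaps ending at even steps are at least } k-u.
\end{equation}

\subsection{Invariants}
We prove the next lemma and Lemma~\ref{lem:exchange} by a joint induction on the steps. The exchange at step $t$ will use the invariants only for services before $t$.

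\begin{lemma}[Invariants]\label{lem:inv}
An agent with load $\ell$ who has an offer at step $s$ satisfies $a(s)\ge(1-\eta)\ell$. An agent who is served at step $s$ other than by accepting an offer, and whose load just before that service is $\lambda$, satisfies the following.
\begin{enumerate}
\item[(a)] $a(s)\ge(1-0.4\eta)\lambda$ and $\lambda\le(1-\eta^2)\mu(s)$.
\item[(b)] If $s$ is even, then $a(s)\ge(1+3\eta^2)\lambda$ or $p(s-k)\ge0.7\lambda$.
\item[(c)] If the service is deferred, then $p(s)\ge0.7\lambda$. In addition, $a(s)\ge(1+100\eta^2)\lambda$ or the chore of her previous service costs her at least $0.7\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
All quantities are zero at dummy steps. For $s\ge1$, let $s'$ be the agent's previous service, $\lambda'$ her load just before it, and $x=p(s')$. Her present load is at most $\lambda'+x$. By induction, $a(s')\ge(1-\eta)\lambda'$. At an offer we have $s-s'=k-e$, so the first claim follows from~\eqref{eq:growth}.

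Call the agent \emph{rested} at a service if $a(s)\ge(1+3\eta^2)\lambda$. This implies (a) and (b). In particular, it settles the service of $j$ under Rule~3. Three cases remain.

\paragraph{The agent was $i$ under Rule 3, 4, or 5.}
Let $t$ be the step of her offer and $\ell$ her load then. Since Rules~1 and~2 failed, $p(t)>(1-3\eta)\ell$, and so $p(s)\ge0.7\lambda$. If she inherited a ticket, then $\lambda=\ell$ and $s\in\{t+e+u,\,t+2e+u\}$. By~\eqref{eq:growth},
\[
a(t+e+u)\ge\bigl(1-\eta+(\eta+\nu)(1-3\eta)\bigr)\ell\ge(1+3\eta^2)\ell.
\]
Another $e$ steps give $a(t+2e+u)\ge(1+100\eta^2)\ell$. Under Rule~5, we have $\lambda\le(1-\gamma)\ell$, and so $a(s)\ge(1-\eta)\ell\ge(1+100\eta^2)\lambda$. In each case (a)--(c) hold.

\paragraph{The agent was booked under Rule 2 or 4.}
Here $\lambda=\lambda'+x$ and $s-s'\in\{k,k-u\}$. The booking was made at $t=s-e$, and $a(s)\ge a(t)+\eta p(t)$. If the rule's inequality for $a(t)+\eta p(t)$ held, she is rested, and under Rule~2 even $a(s)\ge(1+100\eta^2)\lambda$. Otherwise $x\ge p(s-k)\ge0.7\lambda$. Then $\lambda\le\mu(s)/1.4$ and
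\[
a(s)\ge(1-\eta)\lambda'+(1-\nu)x\ge(1-0.3\eta-\nu)\lambda\ge(1-0.4\eta)\lambda.
\]
Under Rule~2, the failure of Rule~1 also gives $p(s)\ge0.7\lambda$, which completes~(c).

\paragraph{The agent was $r$ and held her original ticket.}
Here $s'$ is even, so (a) and (b) hold at $s'$. Suppose first that $s=s'+k+e$. Then $a(s)\ge a(s')+(1+\eta)x$. If she was rested at $s'$, she is rested at $s$. If not, (b) gives $x\ge0.7\lambda'$, and she is rested at $s$ because
\[
a(s)\ge(1-0.4\eta)\lambda'+(1+\eta)x\ge(1+\eta/6)(\lambda'+x).
\]
Now suppose that $s=s'+k$. Then $a(s)\ge a(s')+x\ge(1-0.4\eta)\lambda$ and $x\le\mu(s)/2$. If she was rested at $s'$, then
\[
(1+3\eta^2)\lambda\le a(s)+3\eta^2x\le(1+1.5\eta^2)\mu(s),
\]
which gives $\lambda\le(1-\eta^2)\mu(s)$. If not, (b) gives $0.7\lambda'\le p(s-2k)\le\mu(s)/3$, and so $\lambda\le(1/2.1+1/2)\mu(s)\le0.98\mu(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:team}, given Lemma~\ref{lem:exchange}]
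An agent with load $\ell$ who accepts an offer at step $t$ ends with load at most
\[
(2-3\eta)\ell\le(2-\eta)(1-\eta)\ell\le(2-\eta)\mu(t).
\]
Any other recipient ends with load at most $(1-\eta^2)\mu(t)+p(t)\le(2-\eta^2)\mu(t)$, by Lemma~\ref{lem:inv}(a). Exchanges only lower loads.
\end{proof}

\section{Exchanging Chores}\label{sec:exchange}
It remains to show that Rule~5 can always be carried out.

\begin{lemma}[Exchange]\label{lem:exchange}
If the conditions of Rules 1--4 all fail at an odd step $t$, then $i$ and $j$ can exchange chores so that their loads become at most $(1-\gamma)\ell_i$ and $(1-\gamma)\ell_j$.
\end{lemma}

Fix such a step. The failure of Rules~2 and~3 implies $\ell_i,\ell_j>0$. We will see that each of the two agents finds costs almost constant from one of her services until the next. If their services interleave, $i$ can therefore replace some of her chores by later chores of $j$ almost for free, while $j$ gains by moving to earlier chores. Agent $j$ uses part of her gain to take a further set $G$ of chores from $i$.

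\subsection{The Agent Who Declines}
Let $\tau_q=t-q(k-e)$ and $y_q=p_i(\tau_q)$ for $q\ge0$. Starting from her service at $\tau_1$, go back along the offers that $i$ accepted. Let $R\ge1$ be the first index for which her service at $\tau_R$ is a dummy service or is not an accepted offer. She has made no exchange since then, so she holds the chores $\tau_1,\dots,\tau_R$. Define
\[
E_i=\frac1k\sum_{q=1}^{R}\ \sum_{\tau_q\le s<\tau_{q-1}}\bigl(p_i(s)-y_q\bigr),
\qquad
G=\{\tau_q: 1\le q\le R,\ 120\mid q\}.
\]
Every term of $E_i$ is nonnegative.

\begin{lemma}\label{lem:i}
We have $R>120$, $E_i\le103\eta^2\ell_i$, $c_i(G)\ge6\gamma\ell_i$, and $c_j(G)\le\ell_j/119$.
\end{lemma}
\begin{proof}
Let $\lambda$ be the load of $i$ just before $\tau_R$, so that $\ell_i=\lambda+y_1+\dots+y_R$. By Lemma~\ref{lem:inv}(a), or trivially if $\tau_R\le0$,
\[
a_i(t)=a_i(\tau_R)+(1-\eta)\sum_{q=1}^Ry_q+E_i\ge(1-\eta)\ell_i+0.6\eta\lambda+E_i.
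\]
Since Rules~1 and~2 fail, $p_i(t)>(1-3\eta)\ell_i$ and
\[
a_i(t)<(1+100\eta^2)\ell_i-\eta p_i(t)<(1-\eta+103\eta^2)\ell_i.
\]
Hence $E_i\le103\eta^2\ell_i$ and $\lambda\le172\eta\ell_i$.

The offer at $\tau_{R-1}$ either was accepted or is the present one, at which Rule~2 fails. In both cases $y_R\le0.7(\lambda+y_R)$, so $\lambda+y_R\le\lambda/0.3\le600\eta\ell_i$. Accepting an offer at most doubles a load. Therefore
\[
\lambda+y_q+\dots+y_R\ge2^{1-q}\ell_i\qquad\text{for }1\le q\le R.
\]
As $600\eta<2^{-120}$, taking $q=R$ shows that $R>120$. Taking $q=120$ shows that $y_{120}+\dots+y_R\ge2^{-120}\ell_i$. The $y_q$ are nonincreasing, so $c_i(G)\ge2^{-120}\ell_i/120\ge6\gamma\ell_i$.

For $\tau_q\in G$, each of the $120(k-e)$ chores in $[\tau_q,\tau_{q-120})$ costs $j$ at least $p_j(\tau_q)$. These intervals are disjoint and precede $t$. Since Rule~3 fails, $120(1-\eta)c_j(G)\le a_j(t)<(1+3\eta^2)\ell_j$, which gives the last claim.
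\end{proof}

\subsection{The Ticket Holder}
Let $\sigma_1>\sigma_2>\cdots$ be the steps at which $j$ was served, including dummy steps, and let $x_q=p_j(\sigma_q)$. Note that $\sigma_1=\tau_1+u$ is even. With $\sigma_0=t$, define
\[
E_j=\frac1k\sum_{q\ge1}\ \sum_{\sigma_q\le s<\sigma_{q-1}}\bigl(p_j(s)-x_q\bigr).
\]
Again every term is nonnegative, and only finitely many are nonzero.

\begin{lemma}\label{lem:j}
We have $E_j\le2\eta\ell_j$ and $\sum_{q\ge1}x_q\le(1+2\eta)\ell_j$. Agent $j$ still holds every chore $\sigma_q$ with $x_q\ge\ell_j/100$.
\end{lemma}
\begin{proof}
Let $N=\sum_{q\ge1}x_q$. Then $N-\ell_j\ge0$ is the total amount by which earlier exchanges lowered her load. By~\eqref{eq:gaps}, the equality $t-\sigma_1=k-e-u$, and the failure of Rule~3,
\[
(1-\eta-\nu)N+E_j\le a_j(t)<(1+3\eta^2)\ell_j.
\]
Both inequalities of the lemma follow. If she gave away a chore of cost $x$ in an earlier exchange, her load at that time was at least $x$, and the exchange lowered it by at least $\gamma x$. Thus $x\le2\eta\ell_j/\gamma<\ell_j/100$.
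\end{proof}

Rules~3 and~4 exclude the bundles for which $j$ would have too little to gain.

\begin{lemma}\label{lem:shape}
We have $x_1>0.8\ell_j$ or $x_2\ge\ell_j/50$.
\end{lemma}
\begin{proof}
Suppose not. Her load just before $\sigma_1$ is $\lambda=\ell_j-x_1\ge\ell_j/5$, so $x_2<\lambda/10$. We claim that
\begin{equation}\label{eq:claim}
a_j(\sigma_1)\ge(1+100\eta^2)\lambda\quad\text{and}\quad x_1\ge\ell_j/4.
\end{equation}
The service at $\sigma_1$ was not advanced, since Rule~4 would have required $x_2\ge\lambda/4$. If it was deferred, Lemma~\ref{lem:inv}(c) gives~\eqref{eq:claim}.

Suppose it was long. Let $q\ge2$ be the first index for which the service at $\sigma_q$ is a dummy service or is not long, and let $\lambda^*$ be her load just before it. The service preceding a long one is at an even step. So the service at $\sigma_q$ is dummy, deferred, or advanced, and in each case $x_q\ge\lambda^*/4$. Hence $\lambda^*\le4x_2\le0.4\lambda$. We also have $\lambda\le\lambda^*+x_2+\dots+x_q$. Lemma~\ref{lem:inv}(a) and~\eqref{eq:growth} now give
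\[
a_j(\sigma_1)\ge(1-0.4\eta)\lambda^*+(1+\eta)(x_2+\dots+x_q)
\ge(1+\eta)\lambda-1.4\eta\lambda^*\ge(1+0.44\eta)\lambda.
\]
This proves the first part of~\eqref{eq:claim}. If $x_1<\ell_j/4$, then
\[
a_j(t)\ge(1+0.44\eta)\lambda+(1-\eta-\nu)x_1\ge(1+0.08\eta-\nu/4)\ell_j\ge(1+3\eta^2)\ell_j,
\]
and Rule~3 would apply. This proves the second part.

Finally, \eqref{eq:claim} implies
\[
a_j(t)+\eta p_j(t)\ge a_j(\sigma_1)+(1-\nu)x_1\ge(1+20\eta^2-0.8\nu)\ell_j\ge(1+3\eta^2)\ell_j.
\]
Together with $x_1\ge\ell_j/4$, this satisfies the condition of Rule~4, a contradiction.
\end{proof}

\subsection{The Exchange}
\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
We consider the two cases of Lemma~\ref{lem:shape}.

\paragraph{The last chore is large.}
Suppose that $x_1>0.8\ell_j$. Agent $j$ gives chore $\sigma_1$ to $i$ and receives chore $\tau_1$ together with $G$. Since Rule~4 fails, $p_j(\tau_1)<0.7\ell_j$. The load of $j$ therefore drops by at least $(0.1-1/119)\ell_j\ge\gamma\ell_j$.

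The interval $[\sigma_1,t)$ lies in $[\tau_1,\tau_0)$ and contains at least $k/2$ steps. Hence $p_i(\sigma_1)-y_1\le2E_i$. By Lemma~\ref{lem:i}, the load of $i$ drops by at least $c_i(G)-2E_i\ge\gamma\ell_i$.

\paragraph{The second-to-last chore is large.}
Suppose that $x_2\ge\ell_j/50$. Let $Q\ge2$ be the largest index with $x_Q\ge x_2/2$. By Lemma~\ref{lem:j}, $Q\le101$ and $j$ holds the chores $\sigma_2,\dots,\sigma_Q$. She gives these to $i$ and receives $\tau_3,\dots,\tau_{Q+1}$ together with $G$. Since $Q+1<120<R$, the chores she receives are distinct and belong to $i$.

We check that the services interleave. For $2\le q\le102$, \eqref{eq:gaps} gives
\begin{align*}
\sigma_q&\le\sigma_1-(k-u)-(q-2)(k-e-u)=\tau_q-e+qu\le\tau_q-e/2,\\
\sigma_q&\ge\tau_1-(q-1)(k+e+u)=\tau_{q+1}+k-e-(q-1)(2e+u)\ge\tau_{q+1}+k/2.
\end{align*}
Let $2\le q\le Q$. The interval $[\sigma_q,\tau_q)$ lies in $[\tau_{q+1},\tau_q)$ and contains at least $e/2$ steps. The interval $[\tau_{q+1},\sigma_q)$ lies in $[\sigma_{q+1},\sigma_q)$ and contains at least $k/2$ steps. Keeping only these steps in the definitions of $E_i$ and $E_j$, respectively, we obtain
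\[
\sum_{q=2}^Q\bigl(p_i(\sigma_q)-y_{q+1}\bigr)\le\frac{2E_i}{\eta}\le206\eta\ell_i,
\qquad
\sum_{q=2}^Q\bigl(p_j(\tau_{q+1})-x_{q+1}\bigr)\le2E_j\le4\eta\ell_j.
\]
The load of $i$ thus drops by at least $c_i(G)-206\eta\ell_i\ge\gamma\ell_i$. Since $x_2-x_{Q+1}\ge x_2/2$, the load of $j$ drops by at least
\[
\sum_{q=2}^Q(x_q-x_{q+1})-4\eta\ell_j-c_j(G)\ge\Bigl(\frac1{100}-4\eta-\frac1{119}\Bigr)\ell_j\ge\gamma\ell_j.\qedhere
\]
\end{proof}

\section{From Teams to All Instances}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta=10^{-91}$, and suppose first that $n\ge1/\delta$.

\paragraph{While costs are nondecreasing.}
If $n$ is odd, all agents form one team. If $n$ is even, we form two teams of odd sizes $k_1,k_2\ge n/2-1$. Chore $d_T$ goes to the first team if $\lfloor Tk_1/n\rfloor>\lfloor(T-1)k_1/n\rfloor$, and to the second team otherwise. In either case, a team of size $k$ receives exactly $k$ of any $n$ consecutive chores, and fewer than $Lk/n+1$ of any $L$ consecutive chores. Each team runs the algorithm of Theorem~\ref{thm:team} on its own chores.

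Let $d_T$ be the $t$th chore of a team of size $k$, and let $i$ belong to that team. We claim that $\mu_i(t)\le\MMS_i(D^{(T)})$. For $z\ge0$, the chores of $D^{(T)}$ that cost $i$ more than $z$ form a suffix, say of length $L(z)$. If this suffix is nonempty, it contains $d_T$. So it contains at most $L(z)k/n$ of the team's earlier chores. Integrating over $z$ gives $a_i(t)\le c_i(D^{(T)})/n$. Next, for $q\in\{0,1,2\}$ with $t>qk$, the team's chore $t-qk$ is $d_{T-qn}$. Hence $qn+1$ chores cost $i$ at least $p_i(t-qk)$. The claim follows from~\eqref{eq:mms}.

By Theorem~\ref{thm:team}, each agent's load is at most $2-10^{-90}$ times her share just after she is served. Until her next service, her load does not rise and her share does not fall. The allocation is therefore $(2-\delta)$-MMS, and hence $(2-1/n)$-MMS.

\paragraph{After a cost falls.}
From the first arrival that costs some agent less than its predecessor, we use top-trading cycles \citep{BSV}. When $d_T$ arrives, let each agent point to the holder of a bundle that is cheapest for her, possibly herself. This graph has a cycle. Give every agent on the cycle the bundle she points to, which raises no load. An agent $r$ on the cycle now has load at most $c_r(D^{(T-1)})/n$, and we give $d_T$ to her. By~\eqref{eq:mms}, her new load is at most
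\[
\frac{c_r(D^{(T)})}{n}+\Bigl(1-\frac1n\Bigr)c_r(d_T)\le\Bigl(2-\frac1n\Bigr)\MMS_r(D^{(T)}).
\]
No other load has risen, so the allocation remains $(2-1/n)$-MMS.

If $n<1/\delta$, we use top-trading cycles from the start. Both guarantees then hold because $2-1/n\le2-\delta$. All rules and exchanges are explicit, so each update takes polynomial time.
\end{proof}

\section{Conclusion}
For chores of nondecreasing cost, the optimal MMS factor tends to $2$ under item-level upgrades but stays bounded away from $2$ under bundle-level upgrades. At most one exchange between two agents per arrival is enough for this separation.

The main open question is whether the same holds for arbitrary arrival orders. Our analysis does not extend directly. An agent who declines a costly chore relies on the next chores being at least as costly, and the exchange relies on both agents ranking the chores in the same order. It is also open whether round robin can be beaten on nondecreasing instances for every $n\ge4$, and how close the optimal factor is to that of online makespan scheduling.

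\end{document}
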